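# A cubic equation and the Lü–Tan theorem on unitary torus manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lü and Tan proved that a unitary torus manifold $M^{2n}$ bounds equivariantly if and only if its equivariant Chern numbers $\int_M c_1^ic_2^j$ all vanish. We deduce this from one application of the localization formula and the observation that the only integer solutions of $(\sum a_i)(\sum a_i^2)=1$ are the standard basis vectors. The proof uses only the powers of the class $c_1^3-2c_1c_2$. The same identity gives the sharp lower bound $n+1$ for the number of fixed points of a non-bounding $M$.

## 1. Introduction

Let $T=(S^1)^n$ with $n\ge1$. A *unitary structure* on a $T$-manifold $X$ is an invariant complex structure on $\tau X\oplus\mathbb R^l$, where $\tau X$ is the tangent bundle and $T$ acts trivially on $\mathbb R^l$. It is taken up to homotopy and stabilization. A *unitary torus manifold* is a closed, connected, oriented $2n$-manifold $M$ with an effective $T$-action, a unitary structure and a nonempty fixed set $M^T$. It *bounds* if it is the boundary of a compact oriented unitary $T$-manifold.

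Write $c_i$ for the equivariant Chern classes of $M$, and put
$$y=c_1(c_1^2-2c_2).$$

**Theorem.** *For a unitary torus manifold $M^{2n}$ the following are equivalent.*

- (a) *$M$ bounds.*
- (b) *$\int_M c_1^ic_2^j=0$ for all $i,j\ge0$.*
- (c) *$\int_M y^k=0$ for $0\le k<|M^T|$.*

**Corollary.** *If $M$ does not bound, it has at least $n+1$ fixed points.*

### Previous results

The equivalence (a)⇔(b) is the main theorem of Lü and Tan [LT, Theorem 1.1]. Their proof has four steps.

1. Factorization and linear independence show that $c_1$ and $\pm c_n$ determine the weights at a fixed point.
2. If $c_1$ and $c_2$ agree at two fixed points, the matrix relating the two sets of weights is integral and orthogonal. Hence $c_n$ agrees up to sign.
3. The fixed set is partitioned by the values of $c_1$ and of $c_2$, and two nested Vandermonde systems are solved.
4. A theorem of Guillemin, Ginzburg and Karshon [GGK] finishes the proof: $M$ bounds if all its equivariant Chern numbers vanish. (Lü and Wang [LW] extended that theorem to arbitrary fixed sets.)

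With a further proposition and lemma, Lü and Tan obtain the lower bound $\lceil n/2\rceil+1$ for the number of fixed points. The sharp bound $n+1$ is due to Darby [D], who describes the bordism classes by torus graphs and exterior polynomials.

Chen, Lü and Yang [CLY] recently treated all unitary torus actions with isolated fixed points. From a generic lattice point and a base-$N$ expansion they construct a polynomial in the Chern classes, depending on $M$, which separates the tangent representations. This reduces step 3 to one Vandermonde system. Their general polynomial may involve all the Chern classes, so to recover (b)⇒(a) one must still show that $c_1$ and $c_2$ suffice. They also give explicit choices for torus manifolds. I have not compared those choices with $y$, and I claim no priority for the existence of a one-class criterion.

### What is new

The contribution is the proof in Section 3. Instead of comparing two fixed points, we read the weights off directly:

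> *The lattice points at which the cubic $y|_p$ equals $1$ form the basis dual to the weights at $p$.*

This observation replaces steps 1 and 2. It concerns a single class, the same for every $M$ and every $n$, so one identity replaces step 3. Because it recovers the individual vectors of the dual basis, the same identity also proves Darby's bound in a few lines. In place of step 4 we need only the known fact that $M$ bounds if its fixed points cancel in pairs. The appendix proves that fact directly, so no theorem of bordism theory is assumed.

Some ingredients are borrowed. The use of localization and of the sum of squares $c_1^2-2c_2$ comes from [LT]. Dual bases are standard in this subject [M, D]. The product in (2) below is Lagrange interpolation, and related devices are common in fixed point theory [PT, L].

## 2. Notation and two standard facts

Let $\Lambda=\operatorname{Hom}(S^1,T)\cong\mathbb Z^n$. Weights of $T$ are integral linear forms on $\Lambda$, and $R=H^*(BT;\mathbb Q)$ is the ring of polynomial functions on $\Lambda\otimes\mathbb Q$. Rational coefficients lose nothing, because $H^*(BT;\mathbb Z)$ is torsion-free.

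Let $p\in M^T$. Since $M$ is connected and the action is effective, $T$ acts faithfully on $\tau_pM$. This requires $n$ nontrivial two-dimensional summands, so there is no trivial summand. Hence $p$ is isolated and $\tau_pM$ is a complex subrepresentation of $\tau_pM\oplus\mathbb R^l$. Its weights define an injective homomorphism $T\to(S^1)^n$, which must be an isomorphism. So they form an unordered $\mathbb Z$-basis $B_p$ of $\Lambda^*$, as in [M]. The restriction $c_i|_p$ is the $i$th elementary symmetric function of $B_p$.

Put $\varepsilon_p=1$ if the complex orientation of $\tau_pM$ is the orientation of $M$, and $\varepsilon_p=-1$ otherwise. For an unordered basis $B$ of $\Lambda^*$, let $B^*\subset\Lambda$ be the dual basis, and set
$$m_B=\sum_{p:\,B_p=B}\varepsilon_p,\qquad e_B=\prod_{w\in B}w .$$

**Localization** [AB, BV]. *The map $\int_M\colon H_T^*(M;\mathbb Q)\to R$ is $R$-linear, and*
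$$\int_M\alpha=\sum_{p\in M^T}\frac{\varepsilon_p\,\alpha|_p}{e_{B_p}}.$$

**Cancellation** ([HO], [GGK, Appendix H]; reproved in the appendix). *If $m_B=0$ for every $B$, then $M$ bounds.*

## 3. The proof

**Proof of the Theorem.** The implication (a)⇒(b) is Stokes' theorem, since the Chern classes extend over a null-bordism. For (b)⇒(c), expand $y^k$. It remains to prove (c)⇒(a).

At a fixed point with weights $B=\{w_1,\dots,w_n\}$, the class $y$ restricts to
$$y_B=(w_1+\dots+w_n)(w_1^2+\dots+w_n^2).$$
For $v\in\Lambda$, both factors of $y_B(v)$ are integers and the second is nonnegative. So $y_B(v)=1$ exactly when both factors are $1$, that is, when one $w_i(v)$ is $1$ and the rest are $0$. Thus
$$\{v\in\Lambda: y_B(v)=1\}=B^*. \tag{1}$$
In particular, distinct bases $B$ have distinct cubics $y_B$.

Suppose that $M$ does not bound. By cancellation, the set $\mathcal B=\{B:m_B\neq0\}$ is nonempty. Fix $B\in\mathcal B$. Localization gives
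$$\int_M\ \prod_{C\in\mathcal B\setminus\{B\}}(y-y_C)\;=\;\frac{m_B}{e_B}\prod_{C\in\mathcal B\setminus\{B\}}(y_B-y_C)\;\neq\;0, \tag{2}$$
because every basis $C\ne B$ either has $m_C=0$ or makes a factor vanish. The left side is an $R$-linear combination of the numbers $\int_My^k$ with $k<|\mathcal B|\le|M^T|$. So one of these is nonzero, and (c) fails. ∎

**Proof of the Corollary.** The left side of (2) is a polynomial. So each of the $n$ linear forms $w\in B$, being prime in $R$, divides some factor $y_B-y_C$. No factor is divisible by two distinct forms $w,w'\in B$. Indeed, $ww'$ vanishes on all of $B^*$, whereas by (1) the factor $y_B-y_C$ is nonzero on the nonempty set $B^*\setminus C^*$. So there are at least $n$ factors, and $|M^T|\ge|\mathcal B|\ge n+1$. ∎

The bound is attained by $\mathbb{CP}^n$, which does not bound because $\int c_1^n=(n+1)^n$.

## Appendix. A direct proof of cancellation

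Cancellation is a known result and involves no characteristic classes. A reader willing to cite it, as the earlier proofs cite the Chern number theorem, can stop here. The proof below is the classical induction on isotropy groups, and I claim no novelty for it. I know the twisting of the circle action from the work of Hamrick and Ossa [HO]. Step 1 is also described in [CLY].

Since $M$ is connected, we may assume that its orientation is the one induced by its unitary structure; otherwise reverse the orientations of $M$ and of the null-bordism. All metrics, connections and tubular neighbourhoods are $T$-invariant, and corners are rounded. We write $D(\cdot)$ and $S(\cdot)$ for unit disc and sphere bundles.

**Step 1: removing the fixed points.** Since every $m_B$ is zero, the fixed points fall into pairs $p,q$ with the same complex representation $V$ and opposite signs.

On a small invariant disc about $p$, the unitary structure is determined up to homotopy by its value at $p$. That value is the sum of $V$ and a complex structure on $\mathbb R^l$. The latter is determined up to homotopy by its orientation, that is, by $\varepsilon_p$. So the discs about $p$ and $q$ carry the two opposite structures found at the ends of $D(V)\times[0,1]$.

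Attach one such handle to the top of $M\times[0,1]$ for each pair. The result is a unitary bordism from $M$ to a closed manifold $N$. It has no fixed points, because $S(V)$ has none.

**Step 2: reducing the stabilizers.** Only finitely many subgroups of $T$ occur as stabilizers in $N$, and all are proper. Choose a circle $K\subset T$ contained in none of them, and identify $K$ with $S^1$.

We show that every closed unitary $T$-manifold $N$ on which $K$ has finite stabilizers bounds. We use induction on the largest order $k$ of a $K$-stabilizer, with $k=0$ for the empty manifold.

Let $\mu\subset K$ be the subgroup of order $k$, and let $F=N^\mu$. By maximality of $k$, the group $K/\mu$ acts freely on $F$. So $\pi\colon F\to Q=F/K$ is the circle bundle of a complex $T$-line bundle $L$, on which $z\in K$ acts as the scalar $z^k$. Decomposing under $\mu$ gives a splitting into complex $T$-bundles
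$$(\tau N\oplus\mathbb R^l)|_F=(\tau F\oplus\mathbb R^l)\oplus\nu,\qquad \nu=\nu_1\oplus\dots\oplus\nu_{k-1}.$$
Here $\nu$ is the normal bundle of $F$, and $z\in\mu$ acts on $\nu_a$ as the scalar $z^a$.

The twisted action $z*x=z^{-a}(z\cdot x)$ of $K$ on $\nu_a$ commutes with $T$ and is trivial on $\mu$. Its quotient is a complex $T$-bundle $E_a$ over $Q$ with $\pi^*E_a=\nu_a$, and $z\in K\subset T$ acts on $E_a$ as $z^a$. Put
$$E=E_1\oplus\dots\oplus E_{k-1},\qquad H=D(E)\times_QD(L).$$

The part $D(E)\times_QS(L)$ of $\partial H$ is $D(\nu)$, a tubular neighbourhood of $F$ in $N$. Attach $H$ along it to the top of $N\times[0,1]$. This gives a $T$-bordism from $N$ to
$$N'=\bigl(N\setminus\operatorname{int}D(\nu)\bigr)\ \cup\ \bigl(S(E)\times_QD(L)\bigr).$$
Every $K$-stabilizer in $N'$ has order less than $k$. On the first piece this holds because $F$ has been removed. On the second, a point has a nonzero component in some $E_a$, so the order of its stabilizer divides $a<k$. When $k=1$, we have $F=N$ and $N'$ is empty.

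**Step 3: the bordism is unitary.** Along $F=S(L)$, let $r$ and $\theta=ir$ be the radial and angular vector fields of $L$. They are $T$-invariant, and
$$\tau H|_F=\tau N|_F\oplus\mathbb Rr,\qquad \tau F=\pi^*\tau Q\oplus\mathbb R\theta.$$
The unitary structure $J$ of $N\times[0,1]$ is that of $N$ plus a trivial complex line. Along $F$ this line is spanned by $r$ and an added trivial direction $u=Jr$. So along $F$ the structure is the sum of complex bundles
$$(\pi^*\tau Q\oplus\mathbb R\theta\oplus\mathbb R^l)\ \oplus\ \nu\ \oplus\ \langle r,u\rangle .$$

Conjugate $J$ by the quarter turn $u\mapsto\theta$, $\theta\mapsto-u$, which is equivariantly homotopic to the identity through rotations. The sum becomes
$$(\pi^*\tau Q\oplus\mathbb Ru\oplus\mathbb R^l)\ \oplus\ \pi^*E\ \oplus\ \pi^*L .$$
The complex structure on the first summand is $T$-invariant, so it descends to $\tau Q\oplus\mathbb R^{l+1}$. Since $\tau H$ is the pullback of $\tau Q\oplus E\oplus L$, this defines a unitary structure on $H$.

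That structure agrees with $J$ up to homotopy over $F$. It therefore does so over $D(\nu)$, which deformation retracts equivariantly onto $F$. Hence the two structures glue, and the bordism of Step 2 is unitary. By induction $N'$ bounds, so $N$ bounds, and so does $M$. ∎

## References

[AB] M. F. Atiyah and R. Bott, *The moment map and equivariant cohomology*, Topology 23 (1984), 1–28.

[BV] N. Berline and M. Vergne, *Classes caractéristiques équivariantes. Formule de localisation en cohomologie équivariante*, C. R. Acad. Sci. Paris 295 (1982), 539–541.

[CLY] R. Chen, Z. Lü and L. Yang, *Reduced characteristic number criteria for $T^k$- and $(\mathbb Z_2)^k$-equivariant bordisms*, arXiv:2607.01889 (2026).

[D] A. Darby, *Torus manifolds in equivariant complex bordism*, Topology Appl. 189 (2015), 31–64; arXiv:1409.2720.

[GGK] V. Guillemin, V. Ginzburg and Y. Karshon, *Moment Maps, Cobordisms, and Hamiltonian Group Actions*, Math. Surveys Monogr. 98, Amer. Math. Soc., 2002.

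[HO] G. Hamrick and E. Ossa, *Unitary bordism of monogenic groups and isometries*, Lecture Notes in Math. 298, Springer, 1972, 172–182.

[L] P. Li, *Circle action, lower bound of fixed points and characteristic numbers*, arXiv:1104.0452.

[LT] Z. Lü and Q. Tan, *Equivariant Chern numbers and the number of fixed points for unitary torus manifolds*, Math. Res. Lett. 18 (2011), 1319–1325; arXiv:1103.6173.

[LW] Z. Lü and W. Wang, *Equivariant cohomology Chern numbers determine equivariant unitary bordism for torus groups*, Algebr. Geom. Topol. 18 (2018), 4143–4160.

[M] M. Masuda, *Unitary toric manifolds, multi-fans and equivariant index*, Tohoku Math. J. 51 (1999), 237–265.

[PT] Á. Pelayo and S. Tolman, *Fixed points of symplectic periodic flows*, Ergodic Theory Dynam. Systems 31 (2011), 1237–1247.
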